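\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\mbc}{\mathbb{C}}
\newcommand{\mbd}{\mathbb{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\mct}{\mathcal{T}}

\begin{document}

\title{A closed formula for large solutions of the SU$(1,n)$ Hitchin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed asymptotic formula for the solution $h_t$ of Hitchin's equation for a stable SU$(1,n)$ Higgs bundle $(F,t\beta,t\gamma)$ as $t\to\infty$. If $q=\beta\circ\gamma$ has simple zeros, then away from them $h_t$ is within $O(e^{-ct})$ of a decoupled solution. This solution is characterized by its leading coefficient $t^{2\nu-1}\Gamma(1-\nu)/\Gamma(\nu)$ at each parabolic point, where $\nu$ is the parabolic weight. For $n=2$ we give the formula for every $q\neq0$, with a polynomially small error. We deduce the limiting weights. When the limit is stable with interior weights, we also obtain a convergent expansion in powers of $1/\log t$.
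\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected Riemann surface $X$ of genus at least two, with canonical bundle $K$, and a stable Higgs bundle $(E,\Phi)$ with trivialized determinant. By Hitchin \cite{Hit87} and Simpson \cite{Sim88}, for each $t>0$ exactly one metric $h=h_t$ of determinant one solves
\[
F_{\nabla_h}+t^2[\Phi\wedge\Phi^{*_h}]=0 .
\]
The behavior of $h_t$ for large $t$ enters the conjectural description of the Hitchin metric by Gaiotto, Moore and Neitzke \cite{GMN10}. In rank two, Mazzeo, Swoboda, Wei\ss{} and Witt \cite{MSWW16} showed that $h_t$ approaches a decoupled solution when the spectral curve is smooth, and Mochizuki \cite{Moc16} allowed any reduced spectral curve. In higher rank, Fredrickson \cite{Fre18} studied smooth spectral curves. Mochizuki and Szab\'o \cite{MSz25} proved convergence for reduced, locally irreducible spectral curves, and exponential convergence when $E$ comes from a line bundle on the normalization. Local asymptotics are studied by Sagman and Smillie \cite{SS25}.

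Stable SU$(1,2)$ Higgs bundles satisfy neither hypothesis of \cite{MSz25}. Na \cite{Na23} treated those whose quadratic differential has simple zeros, and proved that a normalization of $h_t$ converges with error $O(1/\log t)$. The proof compares $h_t$, up to $O(e^{-ct^{2/3}})$, with a decoupled solution whose parabolic weights move with $t$. These weights are obtained by Brouwer's theorem from equations containing a coefficient $c_\lambda$ of the local model. That coefficient is shown to be continuous in $\lambda$, but its value is found only at $\lambda=0$.

In this article we compute the coefficient, for zeros of every order, and obtain a closed formula for $h_t$. We also pass from SU$(1,2)$ to SU$(1,n)$, an extension proposed in \cite{Na23}.

An SU$(1,n)$ Higgs bundle, $n\ge2$, has the form
\[
E=L\oplus F,\qquad \Phi=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix},\qquad \operatorname{rank}F=n,\quad L=\det F^* .
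\]
We assume that it is stable and that $q=\beta\circ\gamma\in H^0(K^2)$ is not zero. The spectral curve $\lambda^{n-1}(\lambda^2-q)=0$ is reducible, and it is non-reduced if $n\ge3$. Let $D$ be the zero set of $q$ and let $N=\ker\beta$. Over $X-D$ we have $E=L\oplus\gamma(LK^{-1})\oplus N$. A metric $k$ on $N|_{X-D}$ extends to a unique metric $h(k)$ of determinant one for which this sum is orthogonal and $|\gamma|^2=|q|$. If $k$ is flat, then $h(k)$ is a decoupled solution.

For $p\in D$ let $m,a,b$ be the vanishing orders of $q,\beta,\gamma$, and put $r=m-a-b\ge0$ and $M=m+2$. We add a subscript $p$ when needed. Let $z$ be a coordinate at $p$ with $q=z^mdz^2$, and let $D_r=\{p: r_p>0\}$. For $p\in D_r$, take a local frame $e_0$ of $L$ and a local section $e_1$ of $N$ that agrees with $z^{-b}\gamma e_0/dz$ at $p$ (see Lemma \ref{lem:normal}). Set
\[
\Upsilon(y)=\frac{\Gamma(y)}{\Gamma(1-y)},\qquad \alpha_p(\nu)=\frac{6\nu-3r+b-a}{M},
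\]
\begin{equation}\label{eq:Theta}
\Theta_p(\nu,t)=\Big(\frac tM\Big)^{\alpha_p(\nu)}\,\Upsilon\Big(\frac{r-\nu}M\Big)\,\Upsilon\Big(\frac{a+r+1-\nu}M\Big)\,\Upsilon\Big(\frac{M-\nu}M\Big).
\end{equation}
At a simple zero in $D_r$ we have $(a,b,r)=(0,0,1)$, and the triplication formula gives
\[
\Theta_p(\nu,t)=t^{2\nu-1}\,\Gamma(1-\nu)/\Gamma(\nu).
\]

Throughout the article we assume that \emph{either $n=2$, or $r_p\le1$ for all $p$}. The second condition holds when $q$ has simple zeros.

\begin{defn}\label{def:matched}
A flat metric $k$ on $N|_{X-D_r}$ has \emph{weights} $\nu=(\nu_p)_{p\in D_r}$ if near each $p\in D_r$ it equals $\diag(c_p|z|^{2\nu_p},1,\dots,1)$, with $c_p>0$ constant, in some holomorphic frame $s_1,\dots,s_{n-1}$ of $N$ with $s_1(p)=e_1(p)$. It is \emph{$t$-matched} if moreover $0<\nu_p<r_p$ and, in the metric $h(k)$,
\begin{equation}\label{eq:match}
|e_1|^2/|e_0|^2\sim\Theta_p(\nu_p,t)\,|z|^{3\nu_p+(a-b-r)/2}\qquad\text{as }z\to0 .
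\end{equation}
\end{defn}

Fix a compact set $X_0\subset X-D$ and $j\ge0$. For metrics $h$ and $h'=h\cdot g$ with $h$ flat, let $d_j(h,h')=\|g-1\|_{C^j(X_0)}$, measured with $h$ and its Chern connection. Our main result is the following.

\begin{thm}\label{thm:main}
For all large $t$ there is a unique $t$-matched metric $k_t$.
\begin{enumerate}
\item[(a)] Let $n\ge2$ be arbitrary and $r_p\le1$ for all $p$. Then $d_j(h(k_t),h_t)\le Ce^{-ct}$.
\item[(b)] Let $n=2$ and let $q\neq0$ be arbitrary. Then there are real numbers $\eta_t$ with
\[
d_j\big(h(e^{\eta_t}k_t),h_t\big)\le C\delta_t,\qquad \delta_t=e^{-ct}+\sum_{p:\,r_p\ge2}t^{-2/M_p}.
\]
Among Higgs bundles with all $r_p\le1$, the constants in \textup{(b)} and the threshold for $t$ depend only on $X,q,X_0,j$.
\end{enumerate}
\end{thm}

The factor $e^{\eta_t}$ amounts to the normalization by a constant diagonal automorphism used in \cite{Na23}. For $n=2$, finding $k_t$ means solving the explicit finite system \eqref{eq:system}. For simple zeros, the estimate in (b) is uniform over all stable points of the Hitchin fiber.

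To describe the limit, suppose $\sum\nu_p=-\deg N$, and let $N_\nu$ be the parabolic bundle with weight $\nu_p$ on the line $\mbc e_1(p)$. It is semistable if $\deg N'+\sum_{e_1(p)\in N'}\nu_p\le0$ for all subbundles $0\ne N'\subsetneq N$, and stable if these inequalities are strict. For $n=2$ there is no condition. Let $\mathscr P\subset\prod_{p\in D_r}[0,r_p]$ be the polytope of semistable weights.

\begin{thm}\label{thm:limit}
Let $\nu(t)$ be the weights of $k_t$.
\begin{enumerate}
\item[(i)] $\nu(t)$ converges to the point $\nu_\infty\in\mathscr P$ minimizing $U(\nu)=\frac1{12}\sum_pM_p\,\alpha_p(\nu_p)^2$. For simple zeros this is the point of $\mathscr P$ nearest to the origin.
\item[(ii)] Suppose $0<\nu_{\infty,p}<r_p$ for all $p\in D_r$ and $N_{\nu_\infty}$ is stable. Then $\nu(t)$ and a suitable constant multiple of $k_t|_{X_0}$ are convergent power series in $1/\log t$. The constant term of the second series is a flat metric $k_\infty$ with weights $\nu_\infty$.
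\item[(iii)] Suppose in addition that $q$ has simple zeros. Let $l_p=\log\lim_{z\to0}|z|^{1/2-3\nu_{\infty,p}}|e_1|^2/|e_0|^2$, computed in $h(k_\infty)$, and let $\bar l$ be the mean of the $l_p$. Then
\[
\nu_p(t)=\frac{-\deg N}{\#D_r}+\frac{l_p-\bar l}{2\log t}+O\big((\log t)^{-2}\big).
\]
If $X_0$ contains an annulus around each point of $D_r$, then $\inf_\eta d_j(h(e^\eta k_\infty),h_t)$ is $O(e^{-ct})$ when the $l_p$ are all equal, and is comparable to $1/\log t$ otherwise.
\end{enumerate}
\end{thm}

For $n=2$ and simple zeros the hypotheses of (ii) always hold. We recover the main theorem of \cite{Na23}, whose weights on $D_r$ are $\lambda_p=1/4-\nu_p/2$, and we see exactly when its rate is sharp. The coefficient left undetermined there is
\[
c_\lambda=4\left(\frac{\Gamma(\frac12-2\lambda)}{\Gamma(\frac12+2\lambda)}\right)^{1/3}.
\]

The proof has a local and a global part. Locally, we attach a Wronskian of flat sections to a rotationally symmetric solution on $\mbc$. It does not depend on the spectral parameter, and in a limit it can be computed from a hypergeometric equation. Comparing with the dual bundle gives \eqref{eq:Theta}. This is the isomonodromy method for the $tt^*$ equations of Cecotti and Vafa \cite{CV91}. Gamma function formulas of this kind go back to McCoy, Tracy and Wu \cite{MTW77} for Painlev\'e III, and Guest, Its and Lin \cite{GIL20} derived them by isomonodromy for Toda systems. The limit we take is a case of Gaiotto's conformal limit \cite{Gai14}. The idea of moving the weights with $t$ comes from \cite{Moc16,Na23}.

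Globally, we use Dirichlet problems on disks, as in \cite{MSz25}. The maximum principle and a fixed point argument then take the place of the linearization in \cite{MSWW16,Na23}.

We do not treat the case where $n\ge3$ and some $r_p\ge2$, and we do not claim that the error terms in Theorem \ref{thm:main} are optimal.

In \S\ref{sec:prelim} we collect background material. In \S\ref{sec:local} we construct the local models and compute their asymptotics. The two theorems are proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive constants independent of $t$, and $\ve$ denotes a quantity bounded by $Ce^{-ct}$. They may change from line to line. Fix $R>0$ so small that the coordinate disks $\{|z|\le2R\}$ around the points of $D$ are disjoint and miss $X_0$. Put
\[
\mbd_p=\{|z|\le R\},\quad \mbd_p'=\{|z|<R/2\},\quad X'=X-\bigcup_p\mbd_p',\quad S=\bigcup_p\pd\mbd_p .
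\]
By \emph{the annuli} we mean the sets $\mbd_p-\mbd_p'$.

\subsection{SU$(1,n)$ Higgs bundles and stability}

\begin{lem}\label{lem:normal}
Over $\mbd_p$ there are frames $e_0$ of $L$, $(e_1,\dots,e_{n-1})$ of $N$, and $(e_1,\dots,e_{n-1},f)$ of $F$ with
\begin{equation}\label{eq:normal}
\beta f=z^ae_0\,dz,\qquad \gamma e_0=z^b(e_1+z^rf)\,dz,\qquad e_0\wedge\dots\wedge e_{n-1}\wedge f=1 .
\end{equation}
Moreover $0<-\deg N<\sum_pr_p$.
\end{lem}

\begin{proof}
Since $z^{-a}\beta$ is onto, we can choose $e_0$ and $f$ satisfying the first equation. Then $\gamma e_0=z^b(v+z^rf)dz$ with $v\in N$, and $v(p)\ne0$ if $r>0$. Adding a section of $N$ to $f$ changes $v$ by an arbitrary multiple of $z^r$, so we can make $e_1=v$ nowhere zero. Complete the frame and multiply all its members by one unit to get the third equation.

Let $E'$ be the saturation of $L\oplus\gamma(LK^{-1})$. By \eqref{eq:normal}, $\deg N+\deg E'=-\sum r_p$. Both degrees are negative by stability.
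\end{proof}

Let $\iota=1_L\oplus(-1_F)$. By uniqueness, $h_t$ is $\iota$-invariant.

\subsection{Estimates for the Hitchin equation}

We call solutions of Hitchin's equation \emph{harmonic}. For metrics $h$ and $h'=h\cdot g$ with $g=e^u$, let $d(h,h')$ be the pointwise operator norm of $u$. It satisfies the triangle inequality. Suppose both metrics are harmonic for a Higgs field $\theta$, and let $D''=\bar\pd+[\theta,\cdot\,]$. By \cite[Lemma 3.1]{Sim88}, $\log\tr g$ is subharmonic and, for a suitably normalized Laplacian,
\begin{equation}\label{eq:simpson}
\Delta\tr g=|(D''g)g^{-1/2}|_h^2 .
\end{equation}
Apply the first fact to $\operatorname{Sym}^l\Lambda^iE$ and let $l\to\infty$. This shows that the sum of the $i$ largest eigenvalues of $u$ is subharmonic. Since $\tr u$ is harmonic, it follows that \emph{$d(h,h')$ and $\tr u^2$ are subharmonic}. We refer to this as the maximum principle.

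\begin{lem}\label{lem:interior}
Let $h$ and $h\cdot g$ be harmonic for $J\,dx$ on the unit disk, where $J^3=J$, $h$ is flat, and $J$ is $h$-self-adjoint. If $d(h,h\cdot g)\le\delta\le5$, then $\|g-1\|_{C^j}\le C_j\delta$ on $|x|\le1/2$.
\end{lem}

\begin{proof}
Work in a parallel unitary frame of $h$, in which $J$ is constant. By \eqref{eq:simpson}, the function $\tr(g+g^{-1}-2)=O(\delta^2)$ has Laplacian at least $c|dg|^2$. Hence $\|dg\|_{L^2}\le C\delta$ on a smaller disk. The equation reads $\pd_{\bar x}(g^{-1}\pd_xg)=[J,g^{-1}Jg]$, and its right side vanishes at $g=1$. Interior estimates for $\pd_{\bar x}$ give $\|g-1\|_{C^{1,1/2}}\le C\delta$, and then the higher bounds by induction.
\end{proof}

The next lemma is a special case of the estimates of Simpson \cite{Sim90} and Mochizuki \cite[\S2]{Moc16}. A dagger denotes the $h$-adjoint.

\begin{lem}\label{lem:decay}
Let $h$ be harmonic for $J\,dx$ on $|x|<\rho$, with $\rho\ge2$.
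\begin{enumerate}
\item[(i)] On $|x|\le\rho-1$, $|J|_h$ is bounded in terms of the rank and a bound for the eigenvalues of $J$.
\item[(ii)] If $J$ is pointwise conjugate to $J_0=\diag(1,0,\dots,0,-1)$, then $|J-J^\dagger|_h\le Ce^{-c\rho}$ at $x=0$, with constants depending only on the rank.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is \cite[Proposition 2.1]{Moc16}. For (ii), write $J=J_0+J_1$ in an orthonormal basis, with $J_1$ strictly block upper triangular. Then $\tr(J_0[J,J^\dagger])\ge|J_1|^2$ and $|[J,J^\dagger]|\ge|J_1|-2|J_1|^2$, so $|[J,J^\dagger]|\ge c|J_1|$. Simpson's inequality states that $\pd_x\pd_{\bar x}\log|J|^2\ge|[J,J^\dagger]|^2/|J|^2$. Together with (i), it shows that $v=\log(1+|J_1|^2/2)$ is bounded and satisfies $\Delta v\ge cv$ on $|x|\le\rho-1$. Comparison with the radial solution gives $v(0)\le Ce^{-c\rho}$.
\end{proof}

\subsection{Flat metrics and parabolic weights}

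On a compact connected surface with nonempty boundary, a smooth boundary metric on a holomorphic bundle has a unique flat extension \cite{Don92}. By the maximum principle and Lemma \ref{lem:interior} with $J=0$, the same holds for continuous boundary metrics, and the extension depends continuously on them, in $C^\infty$ on the interior. The linearized problem is the Dirichlet problem for the Laplacian of a unitary connection. So the implicit function theorem shows that the dependence is real-analytic in $C^{2,1/2}$.

The weights of a flat metric satisfy $\sum\nu_p=-\deg N$. Given this, and $0<\nu_p<r_p$, a flat metric with weights $\nu$ exists if and only if $N_\nu$ is polystable. Its holonomy is irreducible if and only if $N_\nu$ is stable \cite{MS80,Biq91}. It follows from Definition \ref{def:matched} that two metrics with the same such weights are mutually bounded near $D_r$.

\section{Construction of local solutions}\label{sec:local}

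\subsection{Decoupled solution}

Write $\det k=|e_1\wedge\dots\wedge e_{n-1}|_k^2$. By \eqref{eq:normal}, the metric $h(k)$ satisfies
\begin{equation}\label{eq:det}
|e_0|^4\det k=|z|^{b+r-a},\qquad d\big(h(k),h(k\cdot e^u)\big)=\max\big(|u|_{\mathrm{op}},\tfrac12|\tr u|\big).
\end{equation}
If $k$ is flat, then $h(k)$ is flat and $\Phi$ is normal. Thus $h(k)$ is harmonic for every $t\Phi$.

On the universal cover of the punctured disk put $x=2z^{M/2}/M$. Then $q=dx^2$ and $\Phi=J\,dx$, with $J$ as in Lemma \ref{lem:decay}(ii). Let $h$ be $\iota$-invariant, of determinant one, and harmonic for $t\Phi$. Apply that lemma, in the coordinate $tx$, to a disk of radius $t|x|/2$. It shows that the eigenbundles of $J$ are orthogonal up to $Ce^{-ct|x|}$. The involution $\iota$ exchanges the eigenlines for $\pm1$ isometrically, and the determinant then fixes their norms. Hence
\begin{equation}\label{eq:decouple}
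d\big(h,h(h|_N)\big)\le Ce^{-ct|x|}\qquad\text{for }t|x|\ge\rho_0,
\end{equation}
where $C,c,\rho_0$ depend only on $n$. In the same way $d(h_t,h(h_t|_N))\le\ve$ on $X'$.

\subsection{Local model}

Let $r>0$. Consider the rank three Higgs bundle on $\mbc$ with frame $e_0,e_1,f$ defined by \eqref{eq:normal}. On the universal cover of $\mbc^\times$ use the frame
\[
\epsilon_0=e_0,\qquad \epsilon_1=z^{b-m/2}e_1,\qquad \epsilon_2=z^{m/2-a}f .
\]
Then $J\epsilon_0=\epsilon_1+\epsilon_2$, $J\epsilon_1=0$ and $J\epsilon_2=\epsilon_0$. The eigenvectors of $J$ are $v_\pm=\epsilon_0\pm(\epsilon_1+\epsilon_2)$ and $v_0=\epsilon_1$. Rotations of $\mbc$ lift to the bundle so as to fix the $\epsilon_i$, and they multiply $\Phi$ by a phase. We call a metric \emph{invariant} if these lifts and $\iota$ preserve it. Its matrix $H$ in the frame $\epsilon$ then depends only on $\rho=|x|$.

\begin{prop}\label{prop:model}
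For $0<\nu<r$ there are an invariant harmonic metric $h$ of determinant one and a number $\vartheta>0$ such that
\begin{equation}\label{eq:asym}
d(h,h(k))\le Ce^{-c|x|}\quad\text{for }|x|\ge\rho_0,\qquad\text{where }|e_1|_k^2=\vartheta^{2/3}|z|^{2\nu}.
\end{equation}
The constants $C,c,\rho_0$ do not depend on $\nu$.
\end{prop}

\begin{proof}
Take a smooth invariant metric $h_0$ of determinant one that equals $h(k')$ for $|z|\ge1$, where $|e_1|_{k'}=|z|^\nu$. The only proper nonzero subbundles preserved by $\Phi$ and $\iota$ are $\langle e_1\rangle$ and $\langle e_0,e_1+z^rf\rangle$. By \eqref{eq:det}, their degrees with respect to $h_0$ are $-\nu$ and $\nu-r$. Both are negative, so the bundle is analytically stable for this group action. Simpson's existence theorem \cite[Theorem 1]{Sim88} applies on $\mbc$ with the Fubini--Study metric. It gives an invariant harmonic metric $h$ of determinant one, mutually bounded with $h_0$.

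On a distant unit disk in the $x$-plane, let $k''$ be the flat metric with the boundary values of $h|_N$. By \eqref{eq:decouple}, the maximum principle and Lemma \ref{lem:interior}, $h$ is within $Ce^{-c|x|}$ of $h(k'')$ in $C^2$ near the center. So the radial function $\log|e_1|_h^2$ has $x$-Laplacian $O(e^{-c|x|})$. Integrating twice, it is an affine function of $\log|z|$ up to $O(e^{-c|x|})$. The slope is $2\nu$ by comparison with $h_0$. Now use \eqref{eq:decouple} again, enlarging $\rho_0$ if necessary.
\end{proof}

\subsection{Asymptotics of the local model}

\begin{thm}\label{thm:connection}
If an invariant harmonic metric of determinant one satisfies \eqref{eq:asym} with $0<\nu<r$, then $\vartheta=\Theta_p(\nu,1)$.
\end{thm}

\begin{proof}
Constants in this proof may depend on $\nu$. Put
\[
A=\frac{a+1}M,\qquad B=\frac{a+r+1}M,\qquad T=B-\frac\nu M,
\]
so that $0<A<T<B<1$. Let $\mu$ act by $\mu_+=\frac12+T-A-B$ on $v_\pm$ and by $\mu_0=1-2T$ on $v_0$. By \eqref{eq:det}, the $h(k)$-norms of $v_\pm$ and $v_0$ are constant multiples of $\rho^{\mu_+}$ and $\rho^{\mu_0}$. Note that $2(\mu_0-\mu_+)=\alpha_p(\nu)$.

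\smallskip
\emph{Step 1: the radial equation.} In the frame $\epsilon$ the Chern connection is $d+Q(\rho)\,dx/x$, with $Q=\frac12\rho H^{-1}H'$. Put $Z=\rho^2(J^\dagger-J)$. Hitchin's equation becomes $\rho Q'=2[J,Z]$. By \eqref{eq:asym} and Lemma \ref{lem:interior}, $Q-\mu$ and $Z$ decay exponentially as $\rho\to\infty$. The diagonal part of $Q$ in the basis $v_\pm,v_0$ is constant, so it equals $\mu$.

The metric is smooth in the frame $e_0,e_1,f$, and $J^\dagger$ exchanges $L$ and $F$. Since $|b-m/2|$ and $|m/2-a|$ are at most $m/2$, we get $J^\dagger=O(|z|^{-m})$ in the frame $\epsilon$. Thus $Z=O(\rho^{4/M})$ as $\rho\to0$, and $Q$ has a limit $Q_0$. Smoothness of the metric determines all entries of $Q_0$ except the coefficient of $\epsilon_2$ in $Q_0\epsilon_1$. That one is determined by the diagonal entry $\mu_0$. The result is
\[
Q_0\epsilon_0=0,\qquad Q_0\epsilon_1=(1-2B)\epsilon_1-2(B-T)\epsilon_2,\qquad Q_0\epsilon_2=(1-2A)\epsilon_2 .
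\]

We shall use Levinson's theorem \cite[Ch.~3, \S8]{CL55} in the following form. If $\re\kappa>0$ and $\mathcal E$ is integrable at infinity, then the system
\begin{equation}\label{eq:lev}
y'=\big(-\kappa(J-1)-(\mu-\mu_+)/s+\mathcal E(s)\big)y
\end{equation}
has a unique solution tending to $v_+$. It is obtained by iterating the Volterra equation
\[
y(s)=v_+-\int_s^\infty e^{\kappa(J-1)(s'-s)}(s'/s)^{\mu-\mu_+}\mathcal E(s')y(s')\,ds',
\]
whose kernel is bounded. Solutions not proportional to it grow at least like $|e^{\kappa s}|$ times a power of $s$.

\smallskip
\emph{Step 2: a constant Wronskian.} The connection
\[
\nabla^\hbar=d+Q\,dx/x+\hbar^{-1}J\,dx+\hbar J^\dagger d\bar x
\]
is flat. Let $\hbar$ be near a given positive number and put $\xi=x/2\hbar$. For a flat section $Y$, the vector $y=\xi^{\mu_+}e^{x/\hbar+\hbar\bar x}Y$ satisfies \eqref{eq:lev} along $x>0$, with $\kappa=\hbar+\hbar^{-1}$ and exponentially decaying $\mathcal E$. So there is a unique flat section $Y_\hbar$ with $y=v_++O(e^{-c\rho})$ on this ray. It is holomorphic in $\hbar$.

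Along the arc $x=\rho e^{i\varphi}$ we have $\pd_\varphi y=\Omega y$, with $|\Omega|\le C\rho$ and $|\Omega v_+|\le Ce^{-c\rho}$. Gronwall's inequality gives $|y-v_+|\le Ce^{-c\rho+C\rho|\varphi|}$. Hence $y\to v_+$ along nearby rays too. By uniqueness, $Y_{e^{i\varphi}\hbar}(e^{i\varphi}x)=Y_\hbar(x)$ for small real $\varphi$.

The operator $(\mcr Y)(x)=\iota Y(e^{i\pi}x)$ preserves flat sections. Since $\tr Q=\tr\mu$, there is a holomorphic function $w$ with
\begin{equation}\label{eq:wronskian}
Y_\hbar\wedge\mcr Y_\hbar\wedge\mcr^2Y_\hbar=w(\hbar)\,\xi^{-\tr\mu}\,\epsilon_0\wedge\epsilon_1\wedge\epsilon_2 .
\end{equation}
We have shown that $w(e^{i\varphi}\hbar)=w(\hbar)$. Therefore $w$ is constant on $\hbar>0$.

\smallskip
\emph{Step 3: the limit $\hbar\to0$.} For $0<\hbar\le1$ and $\xi>0$, flat sections satisfy
\[
\frac{dY}{d\xi}=-\Big(\kappa J+\frac{Q(2\hbar\xi)}\xi+\frac{Z(2\hbar\xi)}{2\xi^2}\Big)Y,\qquad \kappa=2(1+\hbar^2).
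\]
Let $P(\rho)$ be the off-diagonal solution of $\kappa[J,P]=\mu-Q$. The functions $Q$, $\rho Q'$ and $Z$ are bounded and continuous on $[0,\infty)$. So the substitution $Y=\xi^{-\mu_+}e^{-\kappa\xi}\big(1+P(2\hbar\xi)/\xi\big)y$ leads to \eqref{eq:lev} with $|\mathcal E|\le C\xi^{-2}$ for large $\xi$. This bound is uniform in $\hbar\in[0,1]$, and $\mathcal E$ is continuous in $\hbar$.

By dominated convergence in the Volterra equation, $Y_\hbar$ converges at fixed large $\xi$ to the solution $Y_0\sim\xi^{-\mu_+}e^{-2\xi}v_+$ of
\begin{equation}\label{eq:hyp}
\xi\,dY/d\xi=-(Q_0+2\xi J)Y .
\end{equation}
In the complex variable $\xi$, the connections $\nabla^\hbar$ converge locally uniformly to the holomorphic connection \eqref{eq:hyp}. So $Y_\hbar\to Y_0$ on the whole cover, and \eqref{eq:wronskian} holds for $Y_0$ with the same $w$.

\smallskip
\emph{Step 4: the value of $w$.} Let $G(\zeta)=\Gamma(\zeta)\Gamma(\zeta+A)\Gamma(\zeta+B)/\Gamma(\zeta+T)$. For $\xi>0$ put
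\[
\hat Y=\frac1{2\pi i}\int_{\re\zeta=1}G(\zeta)\Big(\epsilon_0+\frac{\zeta(\zeta+A)}{(\zeta+T)\xi}\,\epsilon_1+\frac\zeta\xi\,\epsilon_2\Big)\xi^{-2\zeta}\,d\zeta .
\]
The relation $(\zeta+T)G(\zeta+1)=\zeta(\zeta+A)(\zeta+B)G(\zeta)$ shows that $\hat Y$ solves \eqref{eq:hyp}. Moving the contour to the right shows that $\hat Y$ decays faster than any power, so it is a multiple of $Y_0$. Its first component is Meijer's function $G^{3,0}_{1,3}(\xi^2)$, which is asymptotic to $\sqrt\pi\,\xi^{A+B-T-1/2}e^{-2\xi}$ \cite[\S5.7]{Luk69}. Hence $\hat Y=\sqrt\pi\,Y_0$.

Moving the contour to the left writes $\hat Y$ as the sum of three convergent series of residues, beginning at $\zeta=0,-A,-B$. Their leading terms are
\[
\frac{\Gamma(A)\Gamma(B)}{\Gamma(T)}\,\epsilon_0,\qquad
\frac{\Gamma(1-A)\Gamma(B-A)}{\Gamma(T-A)}\,\xi^{2A-1}\epsilon_2,
\]
\[
\frac{\Gamma(1-B)\Gamma(1+A-B)}{\Gamma(1+T-B)}\,\xi^{2B-1}\Big(\epsilon_1+\frac{B-T}{B-A}\,\epsilon_2\Big).
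\]
The three series are eigenvectors of $\mcr$ with eigenvalues $1$, $e^{2\pi iA}$, $e^{2\pi iB}$. The Vandermonde determinant of these numbers has modulus $8\sin\pi A\,\sin\pi B\,\sin\pi(B-A)$. Let $\xi\to0$ in \eqref{eq:wronskian}. The sines cancel by the reflection formula, and
\begin{equation}\label{eq:w}
|w|=\frac{8\pi^{3/2}}{\Gamma(T-A)\,\Gamma(T)\,\Gamma(1+T-B)} .
\end{equation}

\smallskip
\emph{Step 5: duality.} Up to a phase there is exactly one $\nabla^1$-flat section $Y$ with $e^{2x}|Y|_h\to1$ as $x\to+\infty$. Put $W=|Y\wedge\mcr Y\wedge\mcr^2Y|_h$. We have
\[
x/2=z^{M/2}/M,\qquad |v_+|_h^2\sim2\vartheta^{-1/3}|z|^{M\mu_+},\qquad |\epsilon_0\wedge\epsilon_1\wedge\epsilon_2|_h=|z|^{M\tr\mu/2}.
\]
Thus $e^{2x}|Y_1|_h\to\sqrt2\,M^{\mu_+}\vartheta^{-1/6}$, and the norm of \eqref{eq:wronskian} at $\hbar=1$ is $|w|M^{\tr\mu}$. Therefore
\begin{equation}\label{eq:W}
W=2^{-3/2}\,|w|\,M^{\alpha_p(\nu)/2}\,\vartheta^{1/2}.
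\end{equation}

Now consider the dual bundle, with the dual metric and the transposed Higgs field. Since $\Phi+\Phi^{*_h}$ is self-adjoint, the isometry $Y\mapsto h(\cdot,Y)$ takes $\nabla^1$-flat sections to $\nabla^1$-flat sections. It commutes with $\mcr$. So the dual has the same $W$.

In the frame $(e_0^*,\ f^*-z^re_1^*,\ e_1^*)$ the dual is the local model with $a$ and $b$ exchanged. Its metric satisfies \eqref{eq:asym} with $(r-\nu,\vartheta^{-1})$ in place of $(\nu,\vartheta)$. This replaces $(A,B,T)$ by $(1-B,1-A,1-T)$ and changes the sign of $\alpha_p(\nu)$. Let $w^*$ be the Wronskian constant of the dual. Equating the two expressions \eqref{eq:W} and using \eqref{eq:w},
\[
\vartheta=M^{-\alpha_p(\nu)}\,|w^*/w|=M^{-\alpha_p(\nu)}\,\Upsilon(T-A)\,\Upsilon(T)\,\Upsilon(1+T-B)=\Theta_p(\nu,1).\qedhere
\]
\end{proof}

The model of \cite{Na23} is the case $(a,b,r)=(0,0,1)$ and $\nu=\frac12-2\lambda$, with $|e_0|^2\sim\frac14c_\lambda|z|^{2\lambda}$. So $c_\lambda=4\vartheta^{-1/3}$, which is the formula in the introduction.

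Let $h_{\nu,t}$ be the constant multiple of the metric with matrix $H(t|x|)$ that has determinant one. It is obtained from $h$ by a dilation and a constant diagonal change of the frame $e_0,e_1,f$. So it is smooth on $\mbc$ and harmonic for $t\Phi$. The rescaling multiplies the leading coefficient of $|\epsilon_1|^2/|\epsilon_0|^2$ by $t^{\alpha_p(\nu)}$. Hence, uniformly in $\nu$,
\begin{equation}\label{eq:scaled}
d\big(h_{\nu,t},h(k)\big)\le Ce^{-ct|x|}\quad\text{for }t|x|\ge\rho_0,\qquad\text{where }|e_1|_k^2=\Theta_p(\nu,t)^{2/3}|z|^{2\nu}.
\end{equation}

\subsection{Gluing in disks}

Let $\kappa$ be a continuous metric on $N|_{\pd\mbd_p}$, and let $\kappa_0$ be its flat extension to $\mbd_p$. If $r>0$, let $\pi$ be the $\kappa_0$-parallel orthogonal projection whose image at $p$ is $\mbc e_1(p)$. For $0<\nu<r$ the metric
\[
\kappa_\nu=\kappa_0\cdot|z/R|^{2\nu\pi}
\]
is flat, has weight $\nu$, and equals $\kappa$ on the boundary. By the maximum principle it is the only such metric. By \eqref{eq:det}, it satisfies \eqref{eq:match} if and only if
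\begin{equation}\label{eq:local}
\Psi_{p,t}(\nu):=\log\Theta_p(\nu,t)+3\nu\log R=\log|e_1(p)|^2_{\kappa_0}+\tfrac12\log\det\kappa_0(p)=:\ell_p(\kappa).
\end{equation}
The function $\Upsilon$ decreases from $\infty$ to $0$ on $(0,1)$. So for large $t$, the map $\Psi_{p,t}:(0,r)\to\mathbb R$ is a diffeomorphism with $\Psi_{p,t}'\ge c\log t$. Thus \eqref{eq:local} has a unique solution $\nu$, which is continuous in $\kappa$. We call $\kappa_\nu$ the \emph{matched extension} of $\kappa$. If $r=0$, the matched extension is $\kappa_0$.

\begin{prop}\label{prop:disk}
Let $r\le1$ and let $k$ be a matched extension. There is a metric $\hat h$ on the interior of $\mbd_p$, harmonic for $t\Phi$, with $d(\hat h,h(k))\le\ve$ on the annulus. The constants depend only on $m$ and $R$.
\end{prop}

\begin{proof}
The metric $h(k)$ is flat on $L$. So $L$ has a holomorphic frame $e_0'$, with $e_0'(p)=e_0(p)$, whose norm is exactly a constant times a power of $|z|$.

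Let $r=1$. Take a $\kappa_0$-parallel orthogonal frame $s_1,\dots,s_{n-1}$ with $s_1(p)=e_1(p)$. Since $s_1$ and $z^{-b}\gamma e_0'/dz$ agree at $p$, there is a holomorphic section $f'$ with $\gamma e_0'=z^b(s_1+zf')dz$. It satisfies $\beta f'=z^ae_0'\,dz$. Hence
\begin{equation}\label{eq:split}
E=\langle e_0',s_1,f'\rangle\oplus\langle s_2,\dots,s_{n-1}\rangle
\end{equation}
is the sum of the local model and a bundle with zero Higgs field. The sum is $h(k)$-orthogonal. On the second summand $h(k)$ is smooth and flat. On the first it is, by \eqref{eq:match}, a constant multiple of the decoupled metric in \eqref{eq:scaled}. Replace it there by the same multiple of $h_{\nu,t}$.

Let $r=0$ and put $f'=z^{-b}\gamma e_0'/dz$. Then $E=\langle e_0',f'\rangle\oplus N$, and on the first summand $h(k)$ is a constant multiple of $\diag(|z|^{(b-a)/2},|z|^{(a-b)/2})$. Extend this summand to $\mbc$ by the same formulas. It has no line subbundle preserved by $\Phi$ and $\iota$, so Simpson's theorem gives an invariant harmonic metric as in Proposition \ref{prop:model}. The estimate follows from \eqref{eq:decouple}, applied with $N=0$.
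\end{proof}

For $r\ge2$ the section $f'$ would in general have a pole. We use a three circles argument instead.

\begin{prop}\label{prop:disk2}
Let $n=2$ and let $k$ be the matched extension of $h_t|_N$ from $\pd\mbd_p$. On the annulus, $d(h_t,h(k))\le\ve$ if $r\le1$, and $d(h_t,h(k))\le Ct^{-2/M}$ if $r\ge2$.
\end{prop}

\begin{proof}
The first case follows from Proposition \ref{prop:disk}, \eqref{eq:decouple} and the maximum principle. For $r\ge2$, write $|e_1|_k^2=\Theta_p(\nu,t)^{2/3}|z|^{2\nu}|e^\psi|^2$, with $\psi$ holomorphic and $\psi(0)=0$.

Since $\Phi$ vanishes on $N$, the curvature of $h_t|_N$ is nonpositive \cite[\S4]{Sim90}. Its integral is fixed by $\deg N$. By Green's representation on $X$, the function $\log|e_1|^2_{h_t}$ minus its mean over $\pd\mbd_p$ is bounded in $L^1(\pd\mbd_p)$, uniformly in $t$. This function is $2\re\psi$. Therefore $|\psi|\le C|z|$ on $\mbd_p'$.

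Let $\mathcal G$ be the automorphism of $(E,\Phi)$ over the punctured disk that acts by $e^\psi$ on $N$ and by $e^{-\psi/2}$ on the other eigenlines. Put $h^0=h_{\nu,t}$ and $h^1=\mathcal G^*h^0$. By \eqref{eq:scaled}, $d(h^1,h(k))\le\ve$ on the annulus. Let $\varrho=C_0t^{-2/M}$, with $C_0$ a large constant. For $\varrho\le|z|\le2\varrho$ the spectral projections are bounded with respect to $h^0$, so $d(h^0,h^1)\le C\varrho$ there.

Let $m_i(s)=\max_{|z|=s}d(h_t,h^i)$. Since $h^0$ is harmonic on the whole disk, $m_0$ is nondecreasing. Hence $m_1(2\varrho)\ge m_1(\varrho)-C\varrho$. Since $h^1$ is harmonic on the punctured disk, $m_1$ is convex in $\log s$. So its slope is at least $-C\varrho$ for $s\ge2\varrho$. For $R/2\le s\le R$ we get $m_1(s)\le m_1(R)+C\varrho\le\ve+C\varrho$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Monotonicity and uniqueness}

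For a metric $k$ on $N|_{X-D_r}$, write $\ell_p(k)=\ell_p(k|_{\pd\mbd_p})$.

\begin{lem}\label{lem:mono}
Let $k,k'$ be flat metrics with weights $\nu,\nu'\in\prod(0,r_p)$. Then
\[
\sum_{p\in D_r}(\nu_p'-\nu_p)\big(\ell_p(k')-\ell_p(k)\big)\le0 .
\]
\end{lem}

\begin{proof}
Write $k'=k\cdot e^u$. On $\pd\mbd_p$ let $\pd_s$ be the derivative in $s=\log|z|$, let $\mathcal N(k)=k^{-1}\pd_sk$ in the frame $e_i$, and let $\langle\cdot\rangle_p$ denote the mean. We have
\begin{equation}\label{eq:flux}
\tfrac12\pd_s\tr u^2=\tr\big(u(\mathcal N(k')-\mathcal N(k))\big).
\end{equation}
Let $\kappa^\tau=k\cdot e^{\tau u}$ on $\pd\mbd_p$, with associated projection $\pi^\tau$, and put
\[
\varphi_{p,\nu}(\tau)=\big\langle\tr(u\,\mathcal N(\kappa^\tau_\nu))\big\rangle_p=\varphi_{p,0}(\tau)+2\nu\big\langle\tr(u\pi^\tau)\big\rangle_p .
\]
Set $\nu_p=\nu_p'=0$ for $p\notin D_r$. Since $\tr u^2$ is subharmonic outside the disks, \eqref{eq:flux} gives
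\[
\sum_{p\in D}\big(\varphi_{p,\nu_p'}(1)-\varphi_{p,\nu_p}(0)\big)\le0 .
\]
Apply the same argument inside $\mbd_p$ to the mutually bounded metrics $\kappa_\nu^\tau$ and $\kappa_\nu^{\tau'}$. It shows that $\varphi_{p,\nu}$ is nondecreasing in $\tau$. Hence the term for $p$ is at least
\[
\int_0^1(\varphi_{p,\nu_p'}-\varphi_{p,\nu_p})\,d\tau=2(\nu_p'-\nu_p)\int_0^1\big\langle\tr(u\pi^\tau)\big\rangle_p\,d\tau .
\]
In a parallel frame of $\kappa_0^\tau$, the variation $(\kappa_0^\tau)^{-1}\pd_\tau\kappa_0^\tau$ is harmonic, with boundary value $u$. By the mean value property, $\langle\tr(u\pi^\tau)\rangle_p=\pd_\tau\log|e_1(p)|^2_{\kappa_0^\tau}$. This proves the inequality for the first term of $\ell_p$. The same proof for the line bundle $\det N$ gives it for the second term.
\end{proof}

\begin{prop}\label{prop:unique}
If all $r_p\le1$ and $t$ is large, there is at most one $t$-matched metric.
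\end{prop}

\begin{proof}
Let $k$ and $k\cdot g$ be $t$-matched. By Lemma \ref{lem:mono}, \eqref{eq:local} and the monotonicity of $\Psi_{p,t}$, their weights agree. Then $\tr g$ is bounded and subharmonic on $X-D_r$, hence constant. By \eqref{eq:simpson}, $g$ is parallel.

At $p\in D_r$, $g$ commutes with the local holonomy. Since $0<\nu_p<1$, the section $s_1$ is an eigenvector of $g$. Its eigenvalue is $(\det g)^{-1/2}$ by \eqref{eq:match}. The automorphism $h(k)^{-1}h(k\cdot g)$ of $(E,\Phi)|_{X-D}$ equals $g$ on $N$ and $(\det g)^{-1/2}$ on the other two summands. So it is scalar on the first summand of \eqref{eq:split} and constant on the second. It therefore extends over $D_r$, and it clearly extends over $D-D_r$. By stability it is a scalar. Being positive of determinant one, it is the identity.
\end{proof}

\subsection{An $L^2$ lower bound}

Let $D_t''=\bar\pd+t[\Phi,\cdot\,]$.

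\begin{lem}\label{lem:gap}
For large $t$ and trace-free endomorphisms $v$ of $E$, we have $\|v\|_{L^2,h_t}\le t^C\|D_t''v\|_{L^2,h_t}$.
\end{lem}

\begin{proof}
By stability, $D_1''$ is injective on trace-free endomorphisms. It has a left inverse of order $-1$, which is bounded on $L^1$ and on $L^2$ for the metric $h_1$. So it suffices to show that $d(h_1,h_t)\le C\log t$.

Write $\Phi=\phi\,dz$ on $\mbd_p$. We claim that, in the metric $h_t$,
\begin{equation}\label{eq:density}
t^2\big(|\phi|^2-2|z|^m\big)+t^2\big|[\phi,\phi^\dagger]\big|\le Ct^{4/M}e^{-ct|x|}.
\end{equation}
For $t|x|\le\rho_0$ this is Lemma \ref{lem:decay}(i) in the coordinate $t^{2/M}z$. For $t|x|\ge\rho_0$ it follows from Lemma \ref{lem:decay}(ii), because $t^2|z|^m$ is a constant times $t^{4/M}(t|x|)^{2m/M}$. Outside the disks the corresponding quantities are at most $\ve$. In particular $I(h)=\int_X(|\Phi|_h^2-2|q|)\ge0$ satisfies $t^2I(h_t)\le C$.

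Up to normalization, Donaldson's functional for $t\Phi$ is $\mathcal D_t=\mathcal D_0+t^2I$, and $h_t$ minimizes it \cite[\S5]{Sim88}. The minimum $V(t)$ is nondecreasing, and
\[
V(2t)\le\mathcal D_{2t}(h_t)=V(t)+3t^2I(h_t)\le V(t)+C .
\]
Hence $\mathcal D_1(h_t)\le V(t)\le C\log t$.

We now argue as in \cite{Don87}. Write $h_t=h_1\cdot e^u$. The difference $\mathcal D_1(h_t)-\mathcal D_1(h_1)$ is the integral of $|D_1''u|^2$, with components weighted by $(e^y-y-1)/y^2$, where $y$ runs over the eigenvalues of $\operatorname{ad}u$ \cite[\S5]{Sim88}. This weight is at least $1/(2+|y|)$. By Cauchy--Schwarz,
\[
\|u\|_{L^1}^2\le C\|D_1''u\|_{L^1}^2\le C\log t\,\big(1+\|u\|_{L^1}\big),
\]
so $\|u\|_{L^1}\le C\log t$. Finally, $\Delta\log\tr e^u\ge-C(1+|F_{\nabla_{h_t}}|_{h_t})$ by \cite[Lemma 3.1]{Sim88}. By \eqref{eq:density}, the Green potential of the right side is $O(\log t)$. So $\log\tr e^u\le C\log t$. Since $\tr u=0$, this gives $|u|\le C\log t$.
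\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}\label{sec:a}

Let $\kappa$ be the restriction of $h_t$ to $N|_S$. Consider the Banach space of continuous $\kappa$-self-adjoint endomorphisms $u$ of $N|_S$, with
\[
\|u\|=\sup_Sd\big(h(\kappa),h(\kappa\cdot e^u)\big).
\]
This is a norm by \eqref{eq:det}. Given $u$, let $k^\inn$ be the matched extension of $\kappa\cdot e^u$ to the disks. Let $k^\out$ be the flat metric on $X'$ that equals $k^\inn$ on $\pd X'$. Define $\mct u$ by $k^\out|_S=\kappa\cdot e^{\mct u}$. The map $\mct$ is continuous.

Let $\hat h$ be the metric that Proposition \ref{prop:disk} attaches to $k^\inn$. Use \eqref{eq:decouple} and the maximum principle, first on the disks and then on $X'$. We get
\begin{equation}\label{eq:nonexp}
d(\hat h,h_t)\le\|u\|+\ve\ \text{ on the disks},\qquad d(h(k^\out),h_t)\le\|u\|+\ve\ \text{ on }X'.
\end{equation}
Thus $\|\mct u\|\le\|u\|+\ve$. By Lemma \ref{lem:interior}, the image of the unit ball under $\mct$ is relatively compact. Apply Schauder's theorem to $\mct$ followed by the radial retraction onto the unit ball. It gives $u$ with $\|u\|\le1$ such that
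\begin{equation}\label{eq:alt}
\text{either}\quad\mct u=u,\qquad\text{or}\quad\|u\|=1\ \text{ and }\ \mct u=\lambda u\ \text{ with }1<\lambda\le1+\ve .
\end{equation}
In both cases $d(h(k^\inn),h(k^\out))\le\ve$ on the boundary of the annuli, and hence on the annuli.

Write $\hat h=h_t\cdot g^\inn$ and $h(k^\out)=h_t\cdot g^\out$. These endomorphisms and their inverses are bounded by \eqref{eq:nonexp}, and $|g^\inn-g^\out|\le\ve$ on the annuli. Let $\chi$ be a fixed cutoff function, supported in the open disks and equal to $1$ near the closures of the $\mbd_p'$. By \eqref{eq:simpson},
\[
\int_X\chi|D_t''g^\inn|^2+(1-\chi)|D_t''g^\out|^2\le C\int_X\Delta\chi\,\big(\tr g^\inn-\tr g^\out\big)\le\ve .
\]
So $g=\chi g^\inn+(1-\chi)g^\out$ satisfies $\|D_t''g\|_{L^2}\le\ve$. By Lemma \ref{lem:gap}, the trace-free part of $g$ has $L^2$ norm at most $\ve$. Since $g^\out$ is positive with determinant one, $\|g^\out-1\|_{L^2(X')}\le\ve$. The mean value inequality then gives $d(h(k^\out),h_t)\le\ve$ on $S$. Hence $\|\mct u\|\le\ve$.

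This excludes the second case of \eqref{eq:alt}. So $\mct u=u$, and $k^\inn=k^\out$ on the annuli. Together they form a $t$-matched metric $k_t$, which is unique by Proposition \ref{prop:unique}. By \eqref{eq:nonexp}, $d(h(k_t),h_t)\le\ve$ on $X'$. Lemma \ref{lem:interior}, applied on disks of $|q|$-radius $1/t$, gives the $C^j$ estimate at the cost of a factor $t^j$.\qed

\subsection{Proof of Theorem \ref{thm:main}(b)}\label{sec:b}

Let $n=2$. Fix a K\"ahler form on $X$ and a metric $k_{\mathrm{HE}}$ of constant curvature on the line bundle $N$. Let $G_p$ be the Green function of mean zero with singularity $\log|z|^2$ at $p$. Put $G_{pp'}=G_{p'}(p)$ for $p\neq p'$, and $G_{pp}=\lim_{z\to0}(G_p-\log|z|^2)$. This matrix is symmetric.

The flat metrics with weights $\nu$ are $k_{\mathrm{HE}}\exp(\eta+\sum\nu_pG_p)$, with $\eta\in\mathbb R$. In the frames \eqref{eq:normal}, such a metric is $t$-matched if and only if
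\begin{equation}\label{eq:system}
\tfrac23\log\Theta_p(\nu_p,t)=\eta+\log|e_1(p)|^2_{k_{\mathrm{HE}}}+\sum_{p'\in D_r}G_{pp'}\nu_{p'}\quad(p\in D_r),\qquad\sum_p\nu_p=-\deg N .
\end{equation}
These are the Lagrange equations of a continuous function on $\mathscr P$. The left side has derivative at least $c\log t$, so this function is strictly convex for large $t$. By Lemma \ref{lem:normal}, $\mathscr P$ meets $\prod(0,r_p)$. The left side tends to $-\infty$ as $\nu_p\to0$ and to $+\infty$ as $\nu_p\to r_p$, so the minimum lies in this open box. Thus \eqref{eq:system} has a unique solution $(\nu,\eta)$, which defines $k_t$.

Let $k^\out$ be the flat metric on $X'$ with the boundary values of $h_t|_N$. By the maximum principle and Lemma \ref{lem:interior}, we have $d(h(k^\out),h_t)\le\ve$ on $X'$ and $d_j(h(k^\out),h_t)\le\ve$. Let $k^\inn$ be the matched extension of $h_t|_N$ from $S$, with weights $\nu'$. By Proposition \ref{prop:disk2}, the harmonic function $\log(k^\inn/k^\out)$ is $O(\delta_t)$ on the annuli.

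Patch $k^\inn$ and $k^\out$ with the cutoff $\chi$. The resulting metric $k'$ satisfies \eqref{eq:match} and has curvature $O(\delta_t)$ off $D_r$. Integrating the curvature and applying the Green operator, we get
\[
\sum\nu_p'=-\deg N+O(\delta_t),\qquad k'=k_{\mathrm{HE}}\exp\Big(\eta'+\sum\nu_p'G_p+O(\delta_t)\Big)
\]
uniformly on $X$, for some $\eta'$. So $(\nu',\eta')$ solves \eqref{eq:system} up to $O(\delta_t)$.

Put $y=\nu'-\nu$. Subtracting the two systems and using the mean value theorem gives
\[
y_p=\frac{\eta'-\eta}{\Lambda_p}+O\Big(\frac{|y|+\delta_t}{\log t}\Big),\qquad\text{with }\Lambda_p\ge c\log t .
\]
The first terms on the right all have the same sign, and $\sum y_p=O(\delta_t)$. Hence $|y|\le C\delta_t+C(|y|+\delta_t)/\log t$, and so $y=O(\delta_t)$. With $\eta_t=\eta'-\eta$, the harmonic function $\log\big(k^\out/(e^{\eta_t}k_t)\big)$ is $O(\delta_t)$ on $X'$, and therefore in $C^j(X_0)$. This proves the estimate.

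The only constants above that depend on more than $X,q,X_0,j$ are those in the case $r\ge2$ of Proposition \ref{prop:disk2}. This proves the uniformity.\qed

\subsection{Proof of Theorem \ref{thm:limit}}

(i) Let $\nu'\in\prod(0,r_p)$ be the weights of a fixed flat metric $k'$. We have $\Psi_{p,t}=\alpha_p\log t+\Psi_{p,1}$ and $\pd U/\pd\nu_p=\alpha_p(\nu_p)$. The function $(s-\nu_p')\Psi_{p,1}(s)$ is bounded below on $(0,r_p)$. So Lemma \ref{lem:mono}, \eqref{eq:local} and the convexity of $U$ give
\[
U(\nu(t))-U(\nu')\le\sum_p\big(\nu_p(t)-\nu_p'\big)\,\alpha_p(\nu_p(t))\le C/\log t .
\]

Such $\nu'$ are dense in $\mathscr P$. To see this, fix a large $t_0$ and decompose $N_{\nu(t_0)}$ into stable summands. For any $\nu''\in\mathscr P$, these summands have nonpositive parabolic degrees with sum zero, so they are semistable of degree zero. They are then stable for the weights $(1-\tau)\nu''+\tau\nu(t_0)$, $0<\tau\le1$.

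It follows that $U(\nu(t))\to\min_{\mathscr P}U$. Since $\nu(t)\in\mathscr P$ and $U$ is strictly convex, $\nu(t)\to\nu_\infty$.

\smallskip
(ii) We first choose flat metrics $k^\nu$ with weights $\nu$ that depend real-analytically on $\nu$, for $\nu$ near $\nu_\infty$ with $\sum\nu_p=-\deg N$. For $n=2$ they are given in \S\ref{sec:b}.

For $n\ge3$, let $k_\infty$ be a flat metric with weights $\nu_\infty$. Define $\mct_\nu$ as $\mct$ was defined in \S\ref{sec:a}, but with $\kappa=k_\infty|_S$ and with the extension of weights $\nu$ in place of the matched one. This map is real-analytic in $\nu$ and in $u\in C^{2,1/2}(S)$, and it commutes with adding real constants. Let $\dot\mct$ be its derivative in $u$ at $(\nu_\infty,0)$. It is compact, and by the maximum principle it does not increase sup norms.

Suppose $\dot\mct v=v+\lambda$ with $\lambda\in\mathbb R$. Iterating shows $\lambda=0$. The variations of $k^\inn$ and $k^\out$ then agree on the annuli and form a bounded harmonic section of $\operatorname{End}N$ over $X-D_r$. This section is parallel, hence scalar by stability. So $1-\dot\mct$ is invertible modulo constants. The implicit function theorem gives an analytic family $u(\nu)$ with $\mct_\nu u(\nu)=u(\nu)+\lambda(\nu)$.

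On the annuli, $\log(\det k^\out/\det k^\inn)=(n-1)\lambda(\nu)\log_2(2|z|/R)$. So $\det k^\out$ extends to a flat metric on $\det N|_{X-D}$ whose weights are all shifted by the same positive multiple of $\lambda(\nu)$. Their sum must be $-\deg N$, which forces $\lambda(\nu)=0$. This yields $k^\nu$.

Put $\tau=1/\log t$ and $\zeta=\frac{n+1}2\tau\eta$. By \eqref{eq:local}, the metric $e^\eta k^\nu$ is $t$-matched if and only if
\begin{equation}\label{eq:ift}
\alpha_p(\nu_p)+\tau\big(\Psi_{p,1}(\nu_p)-\ell_p(k^\nu)\big)=\zeta\qquad(p\in D_r).
\end{equation}
At $\tau=0$, together with $\sum\nu_p=-\deg N$, this is a nondegenerate linear system in $(\nu,\zeta)$. It is solved by $\nu_\infty$, which is an interior minimum of $U$. So \eqref{eq:ift} has a solution that is analytic in $\tau$. By uniqueness it gives $k_t$.

\smallskip
(iii) Now $\alpha_p(\nu)=2\nu-1$, and $\Psi_{p,1}$ does not depend on $p$. So the $\nu_{\infty,p}$ are all equal, and $\ell_p(k_\infty)-l_p$ does not depend on $p$ either. The expansion is the first order term of \eqref{eq:ift}.

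If the $l_p$ are all equal, then $\nu_\infty$ solves \eqref{eq:ift} for every $\tau$. So $k_t$ is a multiple of $k_\infty$, and Theorem \ref{thm:main}(a) gives the exponential bound. Otherwise $|\nu(t)-\nu_\infty|\ge c/\log t$. The mean of $\log(\det k_t/\det k_\infty)$ over the circle $|z|=s$ is $2(\nu_p(t)-\nu_{\infty,p})\log s$ plus a constant. With Theorem \ref{thm:main}(a), this gives the lower bound. The upper bound follows from (ii).\qed

\end{document}
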